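\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\gap}{\mathtt{gap}}
\newcommand{\rc}{\mathrm{RC}}
\DeclareMathOperator{\Var}{Var}
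\DeclareMathOperator{\cl}{cl}

\title[An Eyring--Kramers law for Swendsen--Wang dynamics]{An Eyring--Kramers law for the\\ mean-field Swendsen--Wang dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q\geq3$, Swendsen--Wang dynamics for the Potts model on the complete graph on $n$ vertices is slow in a window $(\beta_s,\beta_S)$ around the critical point. Gheissari, Lubetzky and Peres proved that $\tmix\geq e^{cn}$ there, which matches the known upper bound up to the constant in the exponent. We determine both the exponent and the prefactor: throughout the window, $\tmix=(C+o(1))e^{\Delta n}$, where $\Delta$ is the free energy barrier of the shallower phase and $C$ is explicit. We also find the asymptotics of the spectral gap and the limiting total variation profile. The same results hold for Chayes--Machta dynamics for every real $q>2$, and Glauber dynamics for the mean-field FK model has mixing time of order $n^2e^{\Delta n}$.
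\end{abstract}

\maketitle

\section{Introduction}

The mean-field Potts model with $q$ colors at inverse temperature $\beta$ gives $\sigma\in\{1,\ldots,q\}^n$ probability proportional to $\exp(\frac\beta n\sum_{i<j}\one\{\sigma_i=\sigma_j\})$. Its random cluster (FK) representation, which makes sense for real $q$, is the probability measure $\varphi$ on graphs $\omega$ with vertex set $\{1,\ldots,n\}$ that is proportional to
\[
Z(\omega)=p^{|\omega|}(1-p)^{\binom n2-|\omega|}q^{\cl(\omega)}\,,\qquad p=1-e^{-\beta/n}\,.
\]
Here $|\omega|$ counts the edges of $\omega$ and $\cl(\omega)$ counts its clusters. For $q>2$ there is a first-order transition at $\beta_c$, and the ordered and disordered phases are both locally stable between the spinodal points $\beta_s<\beta_c<\beta_S$, where
\[
\beta_s=\min_{z>0}\Big\{z+\frac{qz}{e^z-1}\Big\}\,,\qquad \beta_c=\frac{2(q-1)\log(q-1)}{q-2}\,,\qquad\beta_S=q\,.
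\]

A step of Swendsen--Wang dynamics~\cite{SW} places an independent Erd\H os--R\'enyi graph with edge probability $p$ on each color class, and then gives each resulting cluster an independent uniform color. Gore and Jerrum~\cite{GJ} discovered that, despite these global moves, $\tmix\geq\exp(c\sqrt n)$ at $\beta_c$ when $q\geq3$. Galanis, \v Stefankovi\v c and Vigoda~\cite{GSV} and Blanca and Sinclair~\cite{BS} obtained stretched exponential lower bounds in all of $(\beta_s,\beta_S)$. Gheissari, Lubetzky and Peres~\cite{GLP} improved these to $\exp(cn)$, also for the Chayes--Machta and Glauber dynamics of the FK model. An upper bound of $\exp(c'n)$ follows from~\cite{BCT}. These results do not identify the exponential rate.

Much more precise information is available in neighboring settings. Outside the window, the order of $\tmix$ is known~\cite{GSV}, and there is cutoff when $\beta>\beta_S$~\cite{BSo}. For single-site Potts dynamics, which is exponentially slow when $\beta>\beta_s$~\cite{CDL}, Kim and Lee~\cite{KL}, building on~\cite{Lee}, recently found sharp asymptotics of the mixing time. Under that dynamics the color frequencies move in steps of size $1/n$, so they must climb over the free energy barrier. Swendsen--Wang dynamics can change them macroscopically in one step, so even the relevance of this barrier requires proof.

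We give exact asymptotics for Swendsen--Wang dynamics in the entire window. To state them, let
\begin{equation}\label{eq:psi}
\psi(\theta)=\theta\log\frac{1-e^{-\beta\theta}}{\theta}+(1-\theta)\log\frac q{1-\theta}-\beta\theta(1-\theta)-\frac{\beta(q-1)}{2q}(1-\theta)^2\,,
\end{equation}
extended continuously to $[0,1]$. This is the exponential rate of the weight of FK configurations whose giant cluster has size $\theta n$. For $\beta\in(\beta_s,\beta_S)$ the equation
\begin{equation}\label{eq:fixed}
e^{\beta\theta}=\frac{1+(q-1)\theta}{1-\theta}
\end{equation}
has two roots $\theta_*<\theta_r$ in $(0,1)$. The function $\psi$ has local maxima at $0$ and $\theta_r$, and a local minimum at $\theta_*$, which we call the saddle. The barrier is
\[
\Delta=\min\{\psi(0),\psi(\theta_r)\}-\psi(\theta_*)>0\,.
\]
Define the following functions of $\theta$, and write $a_*,u_*,D_*$ for their values at $\theta_*$:
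\[
a=\theta+\frac{1-\theta}q\,,\qquad u=\frac{\beta(1-\theta)}q\,,\qquad D=1-qau\,,\qquad w=\frac{e^{n\psi}}{\sqrt{(1-u)^{q-2}|D|}}\,.
\]
Finally, let $Z_0=w(0)$, $Z_*=qw(\theta_*)$, $Z_r=qw(\theta_r)$, and
\begin{equation}\label{eq:constants}
\Lambda=\frac{(q-1)\theta_*}{qa_*(1-u_*)}\,,\qquad
\gamma_n=\frac{\log\Lambda}{2\pi}\Big(\frac{Z_*}{Z_0}+\frac{Z_*}{Z_r}\Big)\,,\qquad
\alpha_n=\frac{\max\{Z_0,Z_r\}}{Z_0+Z_r}\,.
\end{equation}
The number $\Lambda>1$ is the factor by which one step expands a small displacement from the saddle. Below, $d(t)$ is the worst-case total variation distance to equilibrium at time $t$, and $\tmix$ is the first time it drops below $1/(2e)$.

\begin{maintheorem}\label{thm:sw}
Fix an integer $q\geq3$ and $x>0$. Uniformly over $\beta$ in compact subsets of $(\beta_s,\beta_S)$, the mean-field Swendsen--Wang dynamics satisfies
\[
\gap\sim\gamma_n\,,\qquad d(\lceil x/\gamma_n\rceil)=\alpha_ne^{-x}+o(1)\,,\qquad \tmix\sim\gamma_n^{-1}\log(2e\alpha_n)\,.
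\]
In particular, for every fixed $\beta\in(\beta_s,\beta_S)$,
\[
\tmix=(C+o(1))\,e^{\Delta n}\,,
\]
with a constant $C=C(\beta,q)\in(0,\infty)$ given explicitly by~\eqref{eq:constants}.
\end{maintheorem}

For example, at $\beta=\beta_c$ one has $\psi(0)=\psi(\theta_r)$ and $\theta_*=\frac{q-2}{2(q-1)}$, so
\[
\Delta=\log\frac q{2\sqrt{q-1}}-\frac{(q-2)\log(q-1)}{4q}\,,
\]
which is about $0.00113$ for $q=3$. In general, for $\theta\in\{0,\theta_*,\theta_r\}$, the quantity $-\psi(\theta)-\beta/2$ equals the Potts free energy $\sum_i(x_i\log x_i-\frac\beta2x_i^2)$ at $x=(a,\frac{1-\theta}q,\ldots,\frac{1-\theta}q)$. Thus cluster moves do not lower the barrier between order and disorder at all.

The proof takes place in the FK model and does not need $q$ to be an integer. It therefore covers Chayes--Machta dynamics~\cite{CM} with any number of active colors (see~\S\ref{sec:prelims}).

\begin{maintheorem}\label{thm:fk}
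Fix a real $q>2$ and $x>0$. The following hold for the mean-field FK model, uniformly over $\beta$ in compact subsets of $(\beta_s,\beta_S)$.
\begin{enumerate}[(i)]
\item Chayes--Machta dynamics with $1\leq k\leq\lfloor q\rfloor$ active colors has $\gap\sim\frac kq\gamma_n$.
\item Discrete-time Glauber dynamics has $\gap\asymp n^{-2}e^{-\Delta n}$.
\end{enumerate}
For each of these chains, $d(\lceil x/\gap\rceil)=\alpha_ne^{-x}+o(1)$ and $\tmix\sim\gap^{-1}\log(2e\alpha_n)$.
\end{maintheorem}

In particular, none of these chains has cutoff in the window. By uniformity, the parametrization $p=\lambda/n$ is covered by taking $\beta=-n\log(1-\lambda/n)$. We do not determine the constant in part (ii).

We now outline the argument. As in~\cite{GLP}, we follow the number $S$ of vertices in large clusters, here with a size threshold of $n^{1/3}$. In~\S\ref{sec:equilibrium} we compute the law of $S$ up to a factor $1+o(1)$, and prove a Poincar\'e inequality with a subexponential constant on each side of the saddle. Hence only one nonconstant eigenfunction $h$ is slow. To find its eigenvalue, we pair $h$ in the Dirichlet form with a function of $S$ that rises from $0$ to $1$ in a window of width $O(\sqrt n)$ around $n\theta_*$. Two points then need proof, and both are treated in~\S\ref{sec:sw}. The first is that jumps over the window contribute nothing to leading order. This comes from the Efron--Stein inequality, applied conditionally on the coloring. The second is that inside the window $h$ is asymptotically a Gaussian distribution function of $S$. Here we use reversibility: a step back towards the saddle is so unlikely that the crude Poincar\'e inequality suffices to evaluate $h$ at the point where the chain leaves a neighborhood of the saddle.

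Several ingredients have precedents. The Gaussian profile across a saddle is the classical mechanism behind Eyring--Kramers formulas; see~\cite{BEGK}. Blanca, Gheissari and Zhang~\cite{BGZ} approximated the giant cluster near $n\theta_*$ by a one-dimensional Gaussian chain and analyzed its escape, in order to study mixing from product initializations. Lemma~\ref{lem:step} and the drift estimate in Proposition~\ref{prop:profile} are versions of that analysis. The equilibrium theory is due to~\cite{BGJ,LL}, and large deviations for the giant cluster appear in~\cite{BCS} for $q=1$ and in~\cite{Ma} for $q\geq1$. We prove the forms that we need.

\section{Preliminaries}\label{sec:prelims}

Throughout, $q>2$ is fixed and $n$ is large. To obtain uniformity, it suffices to let $\beta=\beta_n$ converge to a point of $(\beta_s,\beta_S)$, and we assume this. Quantities such as $\theta_*$ and $\Lambda$ are evaluated at $\beta_n$, except that in limiting objects they denote their limits. The constants $c,C>0$ do not depend on $n$ and may change between occurrences. We write $f\lesssim g$ for $f\leq Cg$, write $f\asymp g$ if also $g\lesssim f$, and write $f\sim g$ for $f/g\to1$. A factor $n^{O(1)}$ lies between $n^{-C}$ and $n^C$.

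For a graph $\omega$, let $\cC_x$ be the cluster of the vertex $x$, let $L_1\geq L_2\geq\ldots$ be the cluster sizes, and let $R=\sum_{i\geq2}L_i^2$. The cycle rank of a graph on $N$ vertices is $\xi=|\omega|-N+\cl(\omega)$. Unless another law is specified, expectations are under $\varphi$.

\subsubsection*{The free energy}
Let $v(\theta)=\beta\theta/(e^{\beta\theta}-1)$, with $v(0)=1$. Differentiating~\eqref{eq:psi} gives
\[
\psi'=(\log u-u)-(\log v-v)\,.
\]
On $[0,1)$ we have $0<u\leq\beta/q<1$ and $0<v\leq1$, so $\psi'$ has the sign of $u-v$. The function $u-v$ is strictly concave and is negative at $0$ and at $1$. It is positive somewhere because $\beta>\beta_s$. It thus has exactly two zeros, both simple, and these are the roots $\theta_*<\theta_r$ of~\eqref{eq:fixed}. Hence
\begin{equation}\label{eq:shape}
\psi'<0\ \text{ on }[0,\theta_*)\cup(\theta_r,1)\,,\qquad\psi'>0\ \text{ on }(\theta_*,\theta_r)\,.
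\end{equation}
Since $u'=-u/(1-\theta)$ and $v'=v(1-v-\beta\theta)/\theta$, at $\theta_*$ and $\theta_r$ we have
\begin{equation}\label{eq:psi2}
u=v\,,\qquad \psi''=\frac{1-u}u\,(u'-v')=-\frac{(1-u)D}{\theta(1-\theta)}\neq0\,.
\end{equation}
In particular, $D_*<0$.

\subsubsection*{Random graph estimates and the drift function}
For $z>1/\beta$, let $\vartheta(z)$ be the positive root of $\vartheta=z(1-e^{-\beta\vartheta})$. The drift function is $g(\theta)=\vartheta(a(\theta))$. By~\eqref{eq:fixed}, $\theta_*=a_*(1-e^{-\beta\theta_*})$, so $\beta a_*>1$ and $g(\theta_*)=\theta_*$. Implicit differentiation yields
\begin{equation}\label{eq:multiplier}
\vartheta'(a_*)=\frac{\theta_*}{a_*(1-u_*)}\,,\qquad g'(\theta_*)=\Lambda=1+\frac{|D_*|}{qa_*(1-u_*)}>1\,.
\end{equation}

We use the following standard facts. See~\cite{Bo,JLR}, together with~\cite{JL} for the subcritical susceptibility, \cite{Pi} for the central limit theorem, and~\cite[\S5]{LNNP} for the supercritical moment and deviation bounds.

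\begin{fact}\label{fact:gnp}
Fix $\epsilon>0$. The constants below may depend on $\epsilon$.
\begin{enumerate}[(a)]
\item In $\cG(N,r)$ with $Nr\leq1-\epsilon$, we have $\P(|\cC_x|\geq j)\leq Ce^{-cj}$. If $N\to\infty$ and $Nr\to u\in(0,1)$, then $N^{-1}\sum_iL_i^2\to1/(1-u)$ in probability, and $\xi$ converges in law to a Poisson variable with mean $\sum_{j\geq3}u^j/(2j)$.
\item In $\cG(zn,p)$ with $(1+\epsilon)/\beta\leq z\leq1$, we have $\P(L_2>\log^2n)\lesssim n^{-2}$, $\E R\lesssim n$, and
\[
\P\big(|L_1-n\vartheta(z)|>y\sqrt n\big)\leq Ce^{-cy^2}\qquad\text{for all }y>0\,.
\]
If $z=z_n$ converges, then $(L_1-n\vartheta(z))/\sqrt n$ is asymptotically normal with mean $0$ and variance $\vartheta(z)\,(z-\vartheta(z))\big/\big(z\,[1-\beta(z-\vartheta(z))]^2\big)$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:connected}
Let $c_j$ be the probability that $\cG(j,p)$ is connected, and let $\rho_j=1-e^{-\beta j/n}$. Then $j^{-1}\rho_j^{j-1}\leq c_j\leq\rho_j^{j-1}$ for all $j\geq 1$. For fixed $\epsilon>0$, uniformly in $\epsilon n\leq j\leq n$,
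\[
c_j\sim(1-v(j/n))\,\rho_j^j\,.
\]
\end{lemma}

\begin{proof}
The asymptotic formula is Stepanov's theorem~\cite{St}. For the inequalities, explore the graph from one vertex by breadth-first search, as in~\cite{HS}. Give each of the other $j-1$ vertices an independent geometric time with parameter $p$, at which it is discovered if the search lasts that long. The graph is connected exactly when, for each $i\leq j-1$, at least $i$ of these times are at most $i$. This requires all times to be at most $j$, which has probability $\rho_j^{j-1}$. Given that, the times are independent and stochastically smaller than uniform variables on $\{1,\ldots,j\}$. For uniform variables the event has probability $j^{j-2}/j^{j-1}$, by the count of parking functions.
\end{proof}

\subsubsection*{Cluster dynamics}
For $1\leq k\leq\lfloor q\rfloor$, Chayes--Machta dynamics with $k$ active colors has the following transition kernel $P_k$; the usual choice is $k=1$.
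\begin{enumerate}
\item Independently give each cluster one of the active colors $1,\ldots,k$, with probability $1/q$ each, and otherwise declare it inactive.
\item Inside each active color class, resample all edges independently with probability $p$.
\end{enumerate}
Suppose that $\omega\sim\varphi$, and let $\cF$ be generated by the coloring of the vertices and the edges between inactive vertices. The factor $1/q$ for the color of an active cluster cancels its factor $q$ in $Z(\omega)$. So, given $\cF$, the edges of $\omega$ within the active classes are independent with probability $p$ (cf.~\cite[Lemma 3.1]{BGJ}). It follows that consecutive states $X_0,X_1$ of the stationary chain are conditionally i.i.d.\ given $\cF$. In particular, $P_k$ is reversible and positive semidefinite.

\subsubsection*{Glauber dynamics for the FK model}
This chain, with kernel $P_\rc$, picks a uniform pair of vertices and resamples its state from $\varphi$ given the rest. The edge is present with probability $p$ if its endpoints are otherwise connected, and with probability
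\[
\hat p=\frac p{p+q(1-p)}\in[p/q,p]
\]
if they are not. As an average of projections, $P_\rc$ is positive semidefinite.

\subsubsection*{Mixing time and spectral gap}
For a reversible kernel $P$, let $d(t)$ be the maximum over $\omega$ of the total variation distance between $P^t(\omega,\cdot)$ and the stationary law. Let $\gap$ be the second smallest eigenvalue of $I-P$. The Dirichlet form is
\[
\cE(F,G)=\langle F,(I-P)G\rangle=\tfrac12\E\big[(F(X_1)-F(X_0))(G(X_1)-G(X_0))\big]\,,
\]
where the chain is stationary, and $\cE(F)=\cE(F,F)$. We write $\cE_k$ and $\cE_\rc$ for the forms of $P_k$ and $P_\rc$. Note that $\cE_k(F)=\E\Var(F\mid\cF)$.

\subsubsection*{Comparison of Dirichlet forms}
Summing over all pairs $e$ of vertices, let
\[
\Gamma F(\omega)=p\sum_e\big(F(\omega\cup e)-F(\omega)\big)^2\,,\qquad\cD(F)=\E\,\Gamma F\,.
\]
The next lemma is a version of the comparisons in~\cite{Ul,BS} with no logarithmic loss.

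\begin{lemma}\label{lem:compare}
Every function $F$ satisfies $\Var(F\mid\cF)\leq\E[\Gamma F\mid\cF]$, as well as
\[
(qn)^{-2}\cD(F)\leq\cE_k(F)\leq\cD(F)\,,\qquad q^{-1}\cD(F)\leq\tbinom n2\cE_\rc(F)\leq\cD(F)\,.
\]
\end{lemma}

\begin{proof}
If all edges but $e$ are fixed, and $e$ is present with probability $r$, then the variance of $F$ is $r$ times the mean of $(F(\omega\cup e)-F(\omega))^2$. This gives the bounds on $\cE_\rc$. Combined with the Efron--Stein inequality for the product measure given $\cF$, it gives the first claim, and hence $\cE_k\leq\cD$. Finally, given $\omega$, both endpoints of $e$ receive color $1$ with probability at least $q^{-2}$. Therefore
\[
\cE_k(F)\geq\E\Var(F\mid\cF,\omega\setminus e)\geq q^{-2}p\,\E(F(\omega\cup e)-F(\omega))^2\,,
\]
and we average over $e$.
\end{proof}

\section{Equilibrium estimates for the FK model}\label{sec:equilibrium}

Let $M=\lfloor n^{1/3}\rfloor$. Call a cluster \emph{large} if it has more than $M$ vertices, and \emph{small} otherwise. Let $S$ be the number of vertices in large clusters, and define the two phases
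\[
A=\{S\leq n\theta_*\}\,,\qquad B=\{S>n\theta_*\}\,.
\]
We write $Z(E)=\sum_{\omega\in E}Z(\omega)$ for the weight of an event $E$.

\subsection{The weights of the phases and of the saddle}
We begin with the small clusters. Let $\hat\E_N$ denote expectation for $\cG(N,\hat p)$. This graph is uniformly subcritical for $N\leq n$, since $n\hat p=\beta/q+O(1/n)$.

\begin{lemma}\label{lem:small}
For fixed $z>1$, we have $\hat\E_N[z^\xi;L_1\leq M]\asymp1$ uniformly in $N\leq n$. Moreover, the expectation $W_N$ of $q^{\cl}\one\{L_1\leq M\}$ under $\cG(N,p)$ satisfies
\[
W_N\asymp q^N\exp\Big(-\frac{\beta(q-1)N^2}{2qn}\Big)\,.
\]
When $N\asymp n$, the ratio of the two sides is $(1+o(1))(1-u)^{-(q-1)/2}$, where $u=\beta N/(qn)$.
\end{lemma}

\begin{proof}
The lower bound in the first claim follows from Fact~\ref{fact:gnp}(a). For the upper bound, put $X_\cC=(z^{\xi(\cC)}-1)\one\{|\cC|\leq M\}$ for each cluster $\cC$, so that $z^\xi\one\{L_1\leq M\}\leq\prod_\cC(1+X_\cC)$. Given a breadth-first search tree of $\cC_x$, the cycle rank of $\cC_x$ is dominated by a binomial variable with parameters $|\cC_x|^2$ and $\hat p$. As $\hat pM^2\to0$, the conditional mean of $X_{\cC_x}$ is at most $C|\cC_x|^2/n$. Hence, for a constant $C_1$ and all $N\leq n$,
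\[
\hat\E_N\sum_\cC X_\cC=N\,\hat\E_N\big[X_{\cC_x}/|\cC_x|\big]\leq C\,\hat\E_N|\cC_x|\leq C_1\,.
\]
Given that a specified graph is a cluster, the rest is an Erd\H os--R\'enyi graph on fewer vertices. By induction, the sum of $X_{\cC^1}\cdots X_{\cC^r}$ over ordered $r$-tuples of distinct clusters has mean at most $C_1^r$. Expanding the product gives $\hat\E_N\prod_\cC(1+X_\cC)\leq e^{C_1}$.

Since $\cl=N-|\omega|+\xi$, we have $W_N=q^N(1-p+p/q)^{\binom N2}\,\hat\E_N[q^\xi;L_1\leq M]$. A Taylor expansion shows that
\[
\binom N2\log\Big(1-p+\frac pq\Big)=-\frac{\beta(q-1)N^2}{2qn}+(q-1)\Big(\frac u2+\frac{u^2}4\Big)+O(1/n)\,,
\]
which gives the order of $W_N$. The first claim with $z=q^2$ provides uniform integrability. So when $N\asymp n$, Fact~\ref{fact:gnp}(a) yields $\hat\E_N[q^\xi;L_1\leq M]\sim\exp((q-1)\sum_{j\geq3}u^j/(2j))$. The last claim follows, since $\sum_{j\geq1}u^j/(2j)=-\frac12\log(1-u)$.
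\end{proof}

The \emph{type} of a configuration is the partition of the integer $n$ formed by its cluster sizes. There are $e^{O(\sqrt n)}$ types. The type $\tau$ with $n_j$ parts of size $j$ has weight
\begin{equation}\label{eq:type}
Z(\tau)=n!\,e^{-\beta n/2}\prod_j\frac{b_j^{n_j}}{n_j!}\,,\qquad b_j=\frac{q\,c_j\,e^{\beta j^2/(2n)}}{j!}\,.
\end{equation}
By Lemma~\ref{lem:connected} and Stirling's formula, uniformly in $1\leq j\leq n$,
\begin{equation}\label{eq:bj}
b_j=n^{O(1)}(e\beta/n)^j\,e^{j\eta(j/n)}\,,\qquad\text{where}\quad\eta(\theta)=\log\frac{\sinh(\beta\theta/2)}{\beta\theta/2}\,.
\end{equation}
The function $\eta$ is smooth and strictly increasing on $[0,1]$.

\begin{proposition}\label{prop:weights}
Uniformly in $M<m\leq n$,
\begin{equation}\label{eq:rough}
\log Z(S=m)=n\psi(m/n)+O\big(\tfrac mM\log n\big)\,.
\end{equation}
Uniformly for $\theta=m/n$ in compact subsets of $(0,1)$,
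\begin{equation}\label{eq:sharp}
Z(S=m)\sim Z(S=L_1=m)\sim\frac{q\,(1-v)\,(1-u)^{-(q-1)/2}}{\sqrt{2\pi n\theta(1-\theta)}}\,e^{n\psi(\theta)}\,.
\end{equation}
Moreover, $Z(A)\sim Z(S=0)\sim Z_0$ and $Z(B)\sim Z_r$.
\end{proposition}

\begin{proof}
For $m>M$, choosing the unique large cluster gives
\begin{equation}\label{eq:one-giant}
Z(S=L_1=m)=\binom nm e^{-\beta m(n-m)/n}\,q\,c_m\,W_{n-m}=n^{O(1)}e^{n\psi(m/n)}\,,
\end{equation}
by Lemmas~\ref{lem:connected} and~\ref{lem:small}. The sharp forms of these lemmas give the second relation in~\eqref{eq:sharp}.

Suppose that $\tau$ has large parts $j_1\geq\ldots\geq j_r$ with sum $m$, and that $\tau'$ is obtained by merging them. By~\eqref{eq:type} and~\eqref{eq:bj},
\[
Z(\tau)\leq Z(\tau')\,n^{Cr}\exp\Big(-\sum_{i=1}^rj_i\,[\eta(m/n)-\eta(j_i/n)]\Big)\,.
\]
Given $\tau'$ and $r$, there are at most $n^r$ choices of $\tau$. All brackets are nonnegative and $r\leq m/M$, so~\eqref{eq:rough} follows. If $m\asymp n$, then the brackets with $i\geq2$ are at least $c$, because $j_i\leq m/2$. The relative contribution of $r\geq2$ is then at most $\sum_{r\geq2}n^{Cr}e^{-c(r-1)M}=o(1)$. This proves~\eqref{eq:sharp}.

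Lemma~\ref{lem:small} gives $Z(S=0)=W_n\sim Z_0$, as $D(0)=1-u(0)$. By~\eqref{eq:shape}, $\psi(\theta)\leq\psi(0)-c\theta$ on $[0,\theta_*]$. Thus~\eqref{eq:rough} gives $Z(M<S\leq n\theta_*)\lesssim Z_0\sum_{m>M}e^{-cm}=o(Z_0)$. Finally, by~\eqref{eq:psi2}, at $\theta\in\{\theta_*,\theta_r\}$ the right side of~\eqref{eq:sharp} equals
\begin{equation}\label{eq:critical}
q\,w(\theta)\sqrt{|\psi''(\theta)|/(2\pi n)}\,.
\end{equation}
Laplace's method, using~\eqref{eq:sharp} near $\theta_r$ and~\eqref{eq:rough} elsewhere, yields $Z(B)\sim Z_r$.
\end{proof}

We next rescale around the saddle. Write $\varphi_A=\varphi(A)$ and $\varphi_B=\varphi(B)$, and let
\[
s=\psi''(\theta_*)^{-1/2}\,,\qquad Y=\frac{S-n\theta_*}{s\sqrt n}\,,\qquad\kappa=\frac{Z_*}{Z(A)+Z(B)}\,,\qquad\nu=\frac\varphi\kappa\,.
\]
We write $\nu(F)$ for the integral of $F$ against $\nu$, and $\nu(F;E)$ for its integral over $E$. By Proposition~\ref{prop:weights},
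\begin{equation}\label{eq:kappa}
\frac\kappa{\varphi_A\varphi_B}\sim\frac{Z_*}{Z_0}+\frac{Z_*}{Z_r}\asymp e^{-\Delta n}\,.
\end{equation}
Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Our test function is $f=\chi(Y)$.

\begin{corollary}\label{cor:saddle}
Let $\fm(dy)=(2\pi)^{-1/2}e^{y^2/2}\,dy$.
\begin{enumerate}[(a)]
\item For every bounded interval $I$, we have $\nu(Y\in I)\to\fm(I)$.
\item There is a sequence $\epsilon_n\to0$ with the following property. Call $\omega$ \emph{regular} if $L_2\leq\log^2n$ and $|\frac Rn-\frac{1-\theta_*}{1-u_*}|\leq\epsilon_n$. Then $\nu(|Y|\leq K,\ \omega\text{ is not regular})\to0$ for every $K$.
\item The function $\Gamma f$ vanishes outside $\{|Y|\leq2\}$, and $\nu((\Gamma f)^2)\lesssim1$. In particular, $\cD(f)\lesssim\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from~\eqref{eq:sharp},~\eqref{eq:critical} and a Taylor expansion of $\psi$.

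Condition on $S=m$, where $|m-n\theta_*|\leq n^{3/4}$. By~\eqref{eq:sharp}, there is only one large cluster with probability $1-o(1)$. Given their vertex set, the small clusters have density proportional to $q^\xi\one\{L_1\leq M\}$ with respect to $\cG(n-m,\hat p)$. By Lemma~\ref{lem:small} this density is bounded in $L^2$. So (b) follows from Fact~\ref{fact:gnp}(a) and the Cauchy--Schwarz inequality. For the same reason, $\ell_x=|\cC_x|\one\{|\cC_x|\leq M\}$ satisfies $\E[\ell_x^4\mid S=m]\lesssim1$.

Adding the edge $xy$ changes $S$ by at most $\ell_x+\ell_y\leq2M=o(\sqrt n)$. Thus
\[
\Gamma f\lesssim\one\{|Y|\leq2\}\,\frac1n\sum_x\ell_x^2\,,\qquad\text{and so}\qquad(\Gamma f)^2\lesssim\one\{|Y|\leq2\}\,\frac1n\sum_x\ell_x^4\,.
\]
Together with (a), this proves (c).
\end{proof}

\subsection{A Poincar\'e inequality within each phase}
The next estimate shows that there is no exponential bottleneck other than the one between $A$ and $B$.

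\begin{proposition}\label{prop:poincare}
Let $\cE$ be $\cE_k$ or $\cE_\rc$. For large $n$, every function $F$ satisfies
\[
\E\Var(F\mid\one_B)\leq e^{n^{3/4}}\,\cE(F)\,.
\]
\end{proposition}

\begin{proof}
Put $\ell=n^{2/3}\log n$. By Lemma~\ref{lem:compare}, it suffices to bound the left side by $e^{O(\ell)}\cD(F)$.

\emph{Step 1: reduction to types.} Consider two operations on $\omega\sim\varphi$, each of which preserves $\varphi$. The first exchanges the labels of two given vertices. The second resamples the cluster of a given vertex as an Erd\H os--R\'enyi graph with edge probability $p$ on the same vertex set, conditioned to be connected. Let $\omega'$ be the result of one operation, and independently color $\omega$ as in $P_1$. The event that the given vertices receive color $1$ belongs to $\cF$ and has probability at least $q^{-2}$ given $(\omega,\omega')$. On this event, $\omega$ and $\omega'$ have the same conditional law given $\cF$. Hence
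\[
q^{-2}\,\E(F(\omega)-F(\omega'))^2\leq4\,\E\Var(F\mid\cF)\leq4\cD(F)\,.
\]
Apply the second operation at every vertex, followed by a uniform permutation written as a product of at most $n$ transpositions. This produces a conditionally independent copy of $\omega$ given its type. The triangle inequality in $L^2$ therefore gives
\begin{equation}\label{eq:within}
\E\Var(F\mid\text{type})\lesssim n^2\,\cD(F)\,.
\end{equation}

\emph{Step 2: adjacent types.} Let $\bar F(\tau)=\E[F\mid\tau]$. Call two types adjacent if one, say $\tau'$, is obtained from the other, $\tau$, by merging two parts. For each $\omega$ of type $\tau$, choose an edge $e$ such that $\omega\cup e$ has type $\tau'$. The map $\omega\mapsto\omega\cup e$ is at most $n^2$-to-one, and $\varphi(\omega\cup e)\geq\frac pq\varphi(\omega)$. So $\varphi(\tau')\geq n^{-C}\varphi(\tau)$. Now write
\[
\bar F(\tau')-\bar F(\tau)=[\bar F(\tau')-F(\omega\cup e)]+[F(\omega\cup e)-F(\omega)]+[F(\omega)-\bar F(\tau)]\,.
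\]
Squaring, summing against $\varphi(\omega)$ and using~\eqref{eq:within}, we obtain
\begin{equation}\label{eq:adjacent}
\min\{\varphi(\tau),\varphi(\tau')\}\,(\bar F(\tau')-\bar F(\tau))^2\leq n^C\cD(F)\,.
\end{equation}
Note also that, by~\eqref{eq:type} and~\eqref{eq:bj}, attaching a singleton to a part or detaching one from it changes the weight by a factor $n^{O(1)}$.

\emph{Step 3: moving the small parts.} For $m=0$ or $M<m\leq n$, let $\cT_m$ be the set of types with $S=m$ and at most one large part. We claim that any $\tau,\tau'\in\cT_m$ are joined by a path of adjacent types whose weights are all at least $e^{-O(\ell)}\min\{Z(\tau),Z(\tau')\}$.

Identify a type in $\cT_m$ with the vector $(n_1,\ldots,n_M)$. By~\eqref{eq:type}, its log-weight is a constant plus $\sum_{j\leq M}(n_j\log b_j-\log n_j!)$. Extended by the Gamma function, this is concave on $[0,n]^M$. By~\eqref{eq:bj}, its $j$-th partial derivative is $O(j\log n)$. Divide the segment from $\tau$ to $\tau'$ into $n$ equal pieces. At each division point, round the coordinates $j\geq2$ down, and restore the total size by adding at most $M^2$ to the first coordinate. This gives a type in $\cT_m$ and changes the log-weight by $O(M^2\log n)=O(\ell)$. Consecutive rounded points differ by at most $1$ in each coordinate $j\geq2$. They are therefore joined by $O(M^2)$ singleton moves: dissolve the surplus parts, then build the missing ones. These moves change the log-weight by $O(\ell)$, and the claim follows from concavity.

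\emph{Step 4: moving the large part.} Let $\tau_m$ be a heaviest type in $\cT_m$. By~\eqref{eq:one-giant}, the relation $Z(S=0)\sim Z_0$, and the bound on the number of types, $\log Z(\tau_m)=n\psi(m/n)+O(\sqrt n)$. For $m>M$, detaching a singleton from the large part of $\tau_m$ leads to $\cT_{m'}$, where $m'=m-1$, or $m'=0$ if $m=M+1$. By Step 3, $\tau_m$ is joined to $\tau_{m'}$ through types of log-weight at least $n\psi(m/n)-O(\ell)$.

Now let $\tau$ be any type with $S=m$, so that $\log Z(\tau)\leq n\psi(m/n)+O(\ell)$ by Proposition~\ref{prop:weights}. Merge its large parts one by one. There are at most $n/M$ of them, so by Step 2 the log-weight drops by at most $O(\ell)$. Next go to $\tau_m$ by Step 3. Finally, pass through the types $\tau_j$ in order until reaching $\hat\tau$, where $\hat\tau=\tau_0$ if $m\leq n\theta_*$ and $\hat\tau=\tau_{\lfloor n\theta_r\rfloor}$ otherwise. By~\eqref{eq:shape}, every index $j$ visited has $n\psi(j/n)\geq n\psi(m/n)-O(1)$. So all types on this path have weight at least $e^{-O(\ell)}Z(\tau)$.

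After erasing loops, the path has length $e^{O(\sqrt n)}$. Then~\eqref{eq:adjacent} gives
\[
\varphi(\tau)\,(\bar F(\tau)-\bar F(\hat\tau))^2\leq e^{O(\ell)}\cD(F)\,.
\]
Sum over $\tau$ and add~\eqref{eq:within}. Since $\hat\tau$ depends only on the phase of $\tau$, the result follows.
\end{proof}

\section{Sharp mixing of Swendsen--Wang dynamics}\label{sec:sw}

We first reduce both theorems to the evaluation of a single Dirichlet form.

\begin{lemma}\label{lem:spectral}
Let $P$ be $P_k$ or $P_\rc$, with Dirichlet form $\cE$. Then $\gap\lesssim\cE(f)/(\varphi_A\varphi_B)\leq e^{-cn}$, and uniformly in $t\geq t_0=\lceil e^{2n^{3/4}}\rceil$,
\begin{equation}\label{eq:tv}
d(t)=\alpha_n(1-\gap)^t+o(1)\,.
\end{equation}
Moreover, there is a function $h$ with $\|h\|_\infty\leq2$ and $\|Ph-h\|_\infty\leq e^{-cn}$ such that
\begin{equation}\label{eq:h}
\cE(h)\lesssim\kappa\,,\qquad\nu\big((h-\one_B)^2\big)\lesssim e^{n^{3/4}}\,,\qquad\gap\sim\frac{\cE(f,h)}{\varphi_A\varphi_B}\,.
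\end{equation}
\end{lemma}

\begin{proof}
The function $f-\one_B$ is bounded and supported on $\{|Y|\leq1\}$. This event has probability $O(\kappa)=o(\varphi_A\varphi_B)$, so $\Var f\sim\varphi_A\varphi_B$. Also, $\cE(f)\leq\cD(f)\lesssim\kappa$. The bound on $\gap$ now follows from the variational principle and~\eqref{eq:kappa}.

Let $H$ be an eigenfunction of $I-P$ with eigenvalue $\gap$ and mean zero. By Proposition~\ref{prop:poincare}, $\E\Var(H\mid\one_B)=o(\Var H)$. We may therefore scale $H$ so that $\E[H\mid\one_B]=\one_B-\varphi_B$, and then $\Var H\sim\varphi_A\varphi_B$. Set $h=H+\varphi_B$. Then $\cE(h)=\gap\cdot\Var H\lesssim\kappa$, and Proposition~\ref{prop:poincare} gives the second bound in~\eqref{eq:h}.

The functions with mean zero on both $A$ and $B$ form a space of codimension two. By Proposition~\ref{prop:poincare} and the min-max principle, all but the top two eigenvalues of $P$ lie in $[0,1-e^{-n^{3/4}}]$. Since $\min_\omega\varphi(\omega)\geq e^{-n^3}$, the spectral decomposition gives
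\begin{equation}\label{eq:kernel}
\frac{P^t(\omega,\omega')}{\varphi(\omega')}=1+(1-\gap)^t\,\frac{H(\omega)H(\omega')}{\Var H}+o(1)\,,
\end{equation}
uniformly in $\omega,\omega'$ and $t\geq t_0$. Take $t=t_0$, so that $(1-\gap)^t\to1$. Average over $\omega'$ with respect to $\varphi(\cdot\mid B)$, and then with respect to $\varphi(\cdot\mid A)$. As the left side is nonnegative, we find that everywhere
\[
-(1+o(1))\varphi_B\leq H\leq(1+o(1))\varphi_A\,.
\]
This gives the bounds on $\|h\|_\infty$ and on $Ph-h=-\gap\cdot H$. It also gives
\[
\cE(f,h)=\gap\cdot\E[fH]=\gap\cdot(\varphi_A\varphi_B+O(\kappa))\,,
\]
which completes~\eqref{eq:h}.

The means of $H$ on $A$ and on $B$ are $-\varphi_B$ and $\varphi_A$. Hence $\|H\|_\infty\sim\max\{\varphi_A,\varphi_B\}\sim\alpha_n$ and $\E|H|\geq2\varphi_A\varphi_B$. A centered variable with values in $[-y,z]$ has mean absolute value at most $2yz/(y+z)$, so in fact $\E|H|\sim2\varphi_A\varphi_B$. Substituting in~\eqref{eq:kernel} proves~\eqref{eq:tv}.
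\end{proof}

In the rest of this section $P=P_k$ for some $1\leq k\leq\lfloor q\rfloor$, the chain is denoted by $(X_t)$, and $Y_t=Y(X_t)$.

\subsection{One step near the saddle}
Let $\mathcal N$ be a standard normal variable and let $\Phi$ be its distribution function. The limiting dynamics of $Y$ will be the kernel $\mathsf Q$ on $\mathbb R$ given by
\[
\mathsf Q=\Big(1-\frac kq\Big)I+\frac kq\,\mathsf T_{\log\Lambda}\,,\qquad\text{where}\quad\mathsf T_tG(y)=\E\,G\big(e^ty+\sqrt{e^{2t}-1}\,\mathcal N\big)\,.
\]
If $\mathcal N'$ is an independent copy of $\mathcal N$, then $\mathcal N'-\sqrt{e^{2t}-1}\,\mathcal N$ has variance $e^{2t}$. It follows that $\mathsf T_t\Phi=\Phi$, and hence $\mathsf Q\Phi=\Phi$.

Let $\Lambda_1=(1+\Lambda)/2$. Fix $0<\delta\leq\theta_*/(8\Lambda^2)$ so small that, for $|\theta-\theta_*|\leq2\Lambda\delta$, we have $\beta a(\theta)\geq1+c$ and $|g'(\theta)-\Lambda|\leq(\Lambda-1)/4$. Define inner and outer sets
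\begin{align*}
\cI&=\{L_2\leq\log^2n,\ |L_1/n-\theta_*|\leq\delta\}\,,\\
\cO&=\{L_2\leq\log^2n,\ \delta<|L_1/n-\theta_*|\leq2\Lambda\delta\}\,.
\end{align*}
On these sets $S=L_1$, and we call the largest cluster the giant. A step from $\omega\in\cI\cup\cO$ to $\omega'$ is \emph{good} if $L_2(\omega')\leq\log^2n$ and one of the following holds: the giant is inactive and $Y(\omega')=Y(\omega)$, or the giant is active and $\Lambda_1\leq Y(\omega')/Y(\omega)\leq2\Lambda$. A good step from $\cI$ ends in $\cI\cup\cO$.

\begin{lemma}\label{lem:step}
Let $\omega\in\cI\cup\cO$, and let $\omega'$ have law $P(\omega,\cdot)$.
\begin{enumerate}[(i)]
\item We have $\E R(\omega')\leq(1-k/q)R(\omega)+Cn$.
\item If $|Y(\omega)|\geq1$, the step fails to be good with probability at most $C(1+R(\omega)/n)/Y(\omega)^2$.
\item If $\omega\in\cO$, then $P(\omega,\cI)\leq e^{-cn/\log^2n}$.
\item If $\omega=\omega_n$ is regular and $Y(\omega_n)\to y\in\mathbb R$, then $Y(\omega')$ converges in law to $\mathsf Q(y,\cdot)$.
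\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=L_1(\omega)/n$ and $R=R(\omega)\leq n\log^2n$. Let $J$ be the event that the giant is active, so that $\P(J)=k/q$. Let $U_i$ be the number of vertices outside the giant that receive the active color $i$. It is independent of the color of the giant, has mean $n(1-\theta)/q$, and has variance $(q-1)R/q^2$. By Hoeffding's inequality,
\begin{equation}\label{eq:hoeffding}
\P(|U_i-\E U_i|>\epsilon n)\leq2e^{-2\epsilon^2n/\log^2n}\,.
\end{equation}
Take $\epsilon$ to be a small constant and discard these events. Then every active class that does not contain the giant is uniformly subcritical, because $\beta/q<1$. If the giant has the active color $i$, then its class has size $N=na(\theta)+U_i-\E U_i$ and is uniformly supercritical. Let $L^*$ be the size of the largest cluster of that class after resampling.

Set aside the cluster of size $L^*$ on $J$, and the old giant on $J^c$. By Fact~\ref{fact:gnp}, with probability $1-O(n^{-2})$ all other clusters of $\omega'$ have size at most $\log^2n$. The squared sizes of the newly sampled ones have expected sum $O(n)$, and those of the inactive ones have expected sum $(1-k/q)R$. The discarded events contribute $o(1)$, since $R(\omega')\leq n^2$. This proves (i).

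On $J$, decompose
\begin{equation}\label{eq:decompose}
L^*-ng(\theta)=\big[L^*-n\vartheta(N/n)\big]+n\big[\vartheta(N/n)-\vartheta(a(\theta))\big]\,.
\end{equation}
The function $\vartheta$ is smooth in the relevant range. So Fact~\ref{fact:gnp}(b) and~\eqref{eq:hoeffding} give, for each fixed $\epsilon'>0$ and some $c=c(\epsilon')>0$,
\begin{equation}\label{eq:giant}
\E\big[(L^*-ng(\theta))^2\mid J\big]\lesssim n+R\,,\qquad\P\big(|L^*-ng(\theta)|>\epsilon'n\mid J\big)\leq e^{-cn/\log^2n}\,.
\end{equation}
By the choice of $\delta$, for $\theta\neq\theta_*$,
\begin{equation}\label{eq:expand}
\Big|\frac{L^*}n-g(\theta)\Big|\leq\frac{\Lambda-1}4|\theta-\theta_*|\quad\Longrightarrow\quad\Lambda_1\leq\frac{L^*/n-\theta_*}{\theta-\theta_*}\leq2\Lambda\ \text{ and }\ L^*\geq\frac{n\theta_*}2\,.
\end{equation}
Chebyshev's inequality now gives (ii); the error $O(n^{-2})$ is absorbed because $Y^2\lesssim n$.

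For (iii), note that a configuration in $\cI$ has no large cluster whose size differs from $n\theta_*$ by more than $\delta n$. On $J^c$, the old giant is such a cluster of $\omega'$. On $J$, so is the cluster of size $L^*$, except with probability $e^{-cn/\log^2n}$, by~\eqref{eq:giant} and~\eqref{eq:expand}.

For (iv), it remains to find the limit law on $J$. Divide~\eqref{eq:decompose} by $\sqrt n$. Given any $N=(a_*+o(1))n$, Fact~\ref{fact:gnp}(b) shows that the first term is asymptotically centered normal with variance
\[
\sigma^2=\frac{\theta_*(1-\theta_*)}{qa_*(1-u_*)^2}\,.
\]
In particular, it is asymptotically independent of the second term. By regularity, Lindeberg's theorem and~\eqref{eq:multiplier}, the second term is asymptotically centered normal with variance
\[
\vartheta'(a_*)^2\,\frac{q-1}{q^2}\,\frac{1-\theta_*}{1-u_*}=\Lambda\sigma^2\,.
\]
By~\eqref{eq:psi2} and~\eqref{eq:multiplier}, $\sigma^2=(\Lambda-1)s^2$, so the total variance is $(\Lambda^2-1)s^2$. Since $\sqrt n\,(g(\theta)-\theta_*)/s\to\Lambda y$, part (iv) follows.
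\end{proof}

\subsection{The eigenfunction near the saddle}
Call a uniformly bounded sequence of functions $F=F_n$ \emph{negligible} if $\nu(|F|;|Y|\leq K)\to0$ for every $K$. Write $F\approx F'$ if $F-F'$ is negligible. Corollary~\ref{cor:saddle} and Lemma~\ref{lem:step}(iv) imply that $P[G(Y)]\approx(\mathsf QG)(Y)$ for every bounded continuous $G$. They also imply that, for the stationary chain and each fixed $K_0$,
\begin{equation}\label{eq:tight}
\epsilon(K_0,K):=\limsup_{n\to\infty}\kappa^{-1}\,\P(|Y_0|\leq K_0,\ |Y_1|>K)\longrightarrow0\qquad\text{as }K\to\infty\,.
\end{equation}
By stationarity,
\[
\nu(P|F|;|Y|\leq K_0)\leq\nu(|F|;|Y|\leq K)+\|F\|_\infty\,\kappa^{-1}\,\P(|Y_0|\leq K_0,\ |Y_1|>K)\,.
\]
So $P$ maps negligible functions to negligible functions. By induction, for every fixed $t$ and bounded continuous $G$,
\begin{equation}\label{eq:limit}
P^t[G(Y)]\approx(\mathsf Q^tG)(Y)\,.
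\end{equation}

\begin{proposition}\label{prop:profile}
The function $h$ of Lemma~\ref{lem:spectral} satisfies $h\approx\Phi(Y)$.
\end{proposition}

\begin{proof}
Let $\zeta=h-\Phi(Y)$ and $G_0(y)=(1+|y|)^{-1}$. We first show that
\begin{equation}\label{eq:boundary}
|\zeta|\leq CG_0(Y)+F\qquad\text{for some negligible }F\,.
\end{equation}
Start the chain from a regular $\omega\in\cI$ with $|Y(\omega)|\geq1$. Let $T$ be the first $t\geq1$ such that $X_t\notin\cI$ or the step from $X_{t-1}$ to $X_t$ is not good. Let $V=(C_1+R/n)/Y^2$ for a large constant $C_1$. On $\{T>t\}$, Lemma~\ref{lem:step}(i) and the definition of a good step give
\begin{multline*}
\E_\omega[V(X_{t+1});\text{the step is good}\mid X_t]\\
\leq\frac1{Y_t^2}\Big[C_1\Big(1-\frac kq+\frac k{q\Lambda_1^2}\Big)+\Big(1-\frac kq\Big)\frac{R(X_t)}n+C\Big]\leq(1-c)V(X_t)\,.
\end{multline*}
Hence $\E_\omega[V(X_t);T>t]\lesssim(1-c)^t/Y(\omega)^2$. Summing over $t$ and using Lemma~\ref{lem:step}(ii), we see that step $T$ fails to be good with probability $O(Y(\omega)^{-2})$. Since $V\geq c/n$, the same bound holds for $\P_\omega(T>n)$. Outside these events,
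\[
T\leq n\,,\qquad X_{T-1}\in\cI\,,\qquad X_T\in\cO\,,\qquad\one_B(X_T)=\one_B(\omega)\,.
\]
Since $\|Ph-h\|_\infty\leq e^{-cn}$, optional stopping gives $h(\omega)=\E_\omega h(X_{T\wedge n})+o(1)$. As $h$ is bounded, Jensen's inequality yields, uniformly in $\omega$,
\[
(h-\one_B)^2(\omega)\leq\frac C{Y(\omega)^2}+\Psi(\omega)+o(1)\,,
\]
where
\[
\Psi(\omega)=\sum_{t=0}^{n-1}\E_\omega\big[(h-\one_B)^2(X_{t+1});\ X_t\in\cI,\ X_{t+1}\in\cO\big]\,.
\]
The function $\Psi$ is defined for every $\omega$, and we integrate it over the whole space. Stationarity and reversibility, followed by Lemma~\ref{lem:step}(iii) and~\eqref{eq:h}, give
\[
\nu(\Psi)=n\sum_{\omega'\in\cO}\nu(\omega')\,P(\omega',\cI)\,(h-\one_B)^2(\omega')\lesssim n\,e^{-cn/\log^2n}\,e^{n^{3/4}}\longrightarrow0\,.
\]
Thus $\min\{\sqrt\Psi,3\}$ is negligible. By Corollary~\ref{cor:saddle}(b), so is the indicator that $\omega$ is not a regular element of $\cI$. Since $|\zeta|\leq3$ and $|\Phi(Y)-\one_B|\lesssim G_0(Y)$, we obtain~\eqref{eq:boundary}.

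Next, $Ph\approx h$, and $P[\Phi(Y)]\approx\Phi(Y)$ because $\mathsf Q\Phi=\Phi$. Hence $\zeta\approx P^t\zeta$ for every fixed $t$. Applying $P^t$ to~\eqref{eq:boundary} and using~\eqref{eq:limit} and Corollary~\ref{cor:saddle}(a), we get
\[
\limsup_{n\to\infty}\nu(|\zeta|;|Y|\leq K)\leq C\int_{-K}^K\mathsf Q^tG_0\,d\fm\,.
\]
After $j$ non-lazy steps, the position of the chain $\mathsf Q$ is normal with variance $\Lambda^{2j}-1$. So $\mathsf Q^tG_0\to0$ pointwise as $t\to\infty$, and the right side tends to $0$.
\end{proof}

\subsection{The flux through the saddle: proof of Theorem~\ref{thm:sw}}
In this subsection the chain is stationary, and $\nabla F=F(X_1)-F(X_0)$. We first rule out jumps across the saddle from far away.

\begin{lemma}\label{lem:jumps}
We have $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\kappa^{-1}\,\E\big[(\nabla f)^2;|Y_0|>K\big]=0$.
\end{lemma}

\begin{proof}
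Recall that $X_0,X_1$ are conditionally i.i.d.\ given $\cF$. Fix $K_0$, and let $E\in\cF$ be the event that $\P(|Y_0|\leq K_0\mid\cF)\geq\frac12$. By conditional independence,
\begin{align*}
\P(E,\ |Y_0|>K)&\leq2\,\P(|Y_1|\leq K_0,\ |Y_0|>K)\,,\\
\P(E^c,\ |Y_0|\leq2)&\leq2\,\P(|Y_0|\leq2,\ |Y_1|>K_0)\,.
\end{align*}
On $E$ we use $|\nabla f|\leq1$, the first inequality and reversibility. On $E^c$, Lemma~\ref{lem:compare}, Corollary~\ref{cor:saddle}(c) and the Cauchy--Schwarz inequality give
\[
\E[(\nabla f)^2;E^c]=2\,\E[\Var(f\mid\cF);E^c]\leq2\,\E[\Gamma f(X_0);E^c]\lesssim\sqrt{\kappa\,\P(E^c,\ |Y_0|\leq2)}\,.
\]
The limit superior in the lemma is therefore at most $2\epsilon(K_0,K)+C\sqrt{\epsilon(2,K_0)}$. Let $K\to\infty$ and then $K_0\to\infty$, and apply~\eqref{eq:tight}.
\end{proof}

\begin{proposition}\label{prop:gap}
For $1\leq k\leq\lfloor q\rfloor$, the chain $P_k$ has $\gap\sim\frac kq\gamma_n$.
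\end{proposition}

\begin{proof}
By~\eqref{eq:kappa} and~\eqref{eq:h}, we must show that
\begin{equation}\label{eq:flux}
\frac{\cE_k(f,h)}\kappa=\frac{\E[\nabla f\,\nabla h]}{2\kappa}\longrightarrow\frac kq\cdot\frac{\log\Lambda}{2\pi}\,.
\end{equation}
Since $\cE_k(h)\lesssim\kappa$, Lemma~\ref{lem:jumps} and the Cauchy--Schwarz inequality show that the contribution of $\{|Y_0|>K\}$ vanishes as $n\to\infty$ and then $K\to\infty$. On $\{|Y_0|\leq K\}$ we may replace $h$ by $\Phi(Y)$. Indeed, with $\zeta=h-\Phi(Y)$, the error is at most $\nu(|\zeta|+P|\zeta|;|Y|\leq K)$, which tends to $0$ by Proposition~\ref{prop:profile}. By~\eqref{eq:limit} and Corollary~\ref{cor:saddle}(a), the contribution of this event then converges to
\[
\frac k{2q}\iint_{|y|\leq K}(\chi(y')-\chi(y))\,(\Phi(y')-\Phi(y))\,\fm(dy)\,\mathsf T_{\log\Lambda}(y,dy')\,.
\]
The measure in this integral has the symmetric density
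\[
\frac1{2\pi\sqrt{\Lambda^2-1}}\exp\Big(-\frac{y^2+(y')^2-2\Lambda yy'}{2(\Lambda^2-1)}\Big)\,.
\]
It gives finite mass to $\{|y|\leq1\}\cup\{|y'|\leq1\}\cup\{yy'<0\}$, and outside this set $\chi(y)=\chi(y')$. Letting $K\to\infty$ and using the symmetry, we find that the left side of~\eqref{eq:flux} converges to
\[
\frac kq\int\Phi\,(\chi_0-\chi_{\log\Lambda})\,d\fm\,,\qquad\text{where }\chi_t=\mathsf T_t\chi\,.
\]

The semigroup $\mathsf T_t$ has generator $\partial_y^2+y\partial_y$, so $\partial_t\chi_t=e^{-y^2/2}(e^{y^2/2}\chi_t')'$. As $\chi'$ is supported in $[-1,1]$, for $t\leq\log\Lambda$ and $|y|\geq1$ we have
\[
|\chi_t'(y)|+|\chi_t''(y)|\lesssim\exp\Big(-\frac{(|y|-1)^2}{2(1-\Lambda^{-2})}\Big)\,.
\]
This justifies Fubini's theorem and an integration by parts. Since $e^{y^2/2}\Phi'(y)=(2\pi)^{-1/2}$,
\begin{align*}
\int\Phi\,(\chi_0-\chi_{\log\Lambda})\,d\fm&=-\frac1{\sqrt{2\pi}}\int_0^{\log\Lambda}\!\!\int\Phi(y)\,\big(e^{y^2/2}\chi_t'(y)\big)'\,dy\,dt\\
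&=\frac1{2\pi}\int_0^{\log\Lambda}\!\!\int\chi_t'(y)\,dy\,dt=\frac{\log\Lambda}{2\pi}\,.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:sw}}}]
Let $\mathsf U$ be the percolation kernel from Potts configurations to FK configurations, and let $\mathsf V$ be the coloring kernel in the other direction. Each maps one equilibrium measure to the other~\cite{ES}. Swendsen--Wang dynamics has kernel $\mathsf U\mathsf V$, while $P_q=\mathsf V\mathsf U$. These have the same nonzero eigenvalues, so Proposition~\ref{prop:gap} with $k=q$ gives $\gap\sim\gamma_n$.

Let $d_q$ denote the distance to equilibrium for $P_q$. The identities $(\mathsf U\mathsf V)^{t+1}=\mathsf UP_q^t\mathsf V$ and $P_q^{t+1}=\mathsf V(\mathsf U\mathsf V)^t\mathsf U$ show that $d_q(t+1)\leq d(t)\leq d_q(t-1)$. Since $\gamma_nt_0\to0$, equation~\eqref{eq:tv} gives $d(\lceil x/\gamma_n\rceil)=\alpha_ne^{-x}+o(1)$ for every fixed $x>0$. As $d$ is nonincreasing and $\frac12\leq\alpha_n\leq1$, this implies $\tmix\sim\gamma_n^{-1}\log(2e\alpha_n)$. Finally, for fixed $\beta$, both $\gamma_ne^{\Delta n}$ and $\alpha_n$ converge to positive limits by~\eqref{eq:constants}.
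\end{proof}

\section{Chayes--Machta and Glauber dynamics for the FK model}

The results of \S\ref{sec:equilibrium} and \S\ref{sec:sw}, up to and including Proposition~\ref{prop:gap}, hold for every real $q>2$. Only a comparison with Glauber dynamics remains.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:fk}}}]
Part (i) is Proposition~\ref{prop:gap}. By Lemma~\ref{lem:compare}, $\binom n2\cE_\rc\geq q^{-1}\cE_1$, so part (i) shows that the gap of Glauber dynamics is at least $cn^{-2}e^{-\Delta n}$. Conversely, Lemma~\ref{lem:compare} and Corollary~\ref{cor:saddle}(c) give $\cE_\rc(f)\lesssim n^{-2}\kappa$. By Lemma~\ref{lem:spectral} and~\eqref{eq:kappa}, the gap is then at most $Cn^{-2}e^{-\Delta n}$. This proves (ii). The statements about $d(t)$ and $\tmix$ follow from~\eqref{eq:tv}, as in the proof of Theorem~\ref{thm:sw}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCS} M.~Biskup, L.~Chayes, and S.~A. Smith. Large-deviations/thermodynamic approach to percolation on the complete graph. \emph{Random Structures Algorithms} 31, 2007.

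\bibitem{BGZ} A.~Blanca, R.~Gheissari, and X.~Zhang. Mean-field Potts and random-cluster dynamics from high-entropy initializations. arXiv:2404.13014.

\bibitem{BS} A.~Blanca and A.~Sinclair. Dynamics for the mean-field random-cluster model. In \emph{Proc. RANDOM 2015}, 528--543.

\bibitem{BSo} A.~Blanca and Z.~Song. Cutoff for the Swendsen--Wang dynamics on the complete graph. In \emph{Proc. FSTTCS 2025}. arXiv:2507.20482.

\bibitem{Bo} B.~Bollob\'as. \emph{Random Graphs}. Cambridge University Press, second edition, 2001.

\bibitem{BGJ} B.~Bollob\'as, G.~Grimmett, and S.~Janson. The random-cluster model on the complete graph. \emph{Probab. Theory Related Fields} 104, 1996.

\bibitem{BCT} C.~Borgs, J.~T. Chayes, and P.~Tetali. Tight bounds for mixing of the Swendsen--Wang algorithm at the Potts transition point. \emph{Probab. Theory Related Fields} 152, 2012.

\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein. Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times. \emph{J. Eur. Math. Soc.} 6:399--424, 2004.

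\bibitem{CM} L.~Chayes and J.~Machta. Graphical representations and cluster algorithms II. \emph{Physica A} 254, 1998.

\bibitem{CDL} P.~Cuff, J.~Ding, O.~Louidor, E.~Lubetzky, Y.~Peres, and A.~Sly. Glauber dynamics for the mean-field Potts model. \emph{J. Stat. Phys.} 149:432--477, 2012.

\bibitem{ES} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D} 38, 1988.

\bibitem{GSV} A.~Galanis, D.~\v Stefankovi\v c, and E.~Vigoda. Swendsen--Wang algorithm on the mean-field Potts model. \emph{Random Structures Algorithms} 54, 2019.

\bibitem{GLP} R.~Gheissari, E.~Lubetzky, and Y.~Peres. Exponentially slow mixing in the mean-field Swendsen--Wang dynamics. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56:68--86, 2020. arXiv:1702.05797.

\bibitem{GJ} V.~K. Gore and M.~R. Jerrum. The Swendsen--Wang process does not always mix rapidly. \emph{J. Stat. Phys.} 97:67--86, 1999.

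\bibitem{HS} R.~van der Hofstad and J.~Spencer. Counting connected graphs asymptotically. \emph{European J. Combin.} 27, 2006.

\bibitem{JL} S.~Janson and M.~J. Luczak. Susceptibility in subcritical random graphs. \emph{J. Math. Phys.} 49, 2008.

\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random Graphs}. Wiley, 2000.

\bibitem{KL} S.~Kim and J.~Lee. Sharp mixing time asymptotics of Glauber dynamics for the Curie--Weiss--Potts model at low temperatures. arXiv:2602.19545.

\bibitem{Lee} J.~Lee. Energy landscape and metastability of Curie--Weiss--Potts model. \emph{J. Stat. Phys.} 187, 2022.

\bibitem{LNNP} Y.~Long, A.~Nachmias, W.~Ning, and Y.~Peres. A power law of order $1/4$ for critical mean field Swendsen--Wang dynamics. \emph{Mem. Amer. Math. Soc.} 232, 2014.

\bibitem{LL} M.~Luczak and T.~\L uczak. The phase transition in the cluster-scaled model of a random graph. \emph{Random Structures Algorithms} 28, 2006.

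\bibitem{Ma} D.~Mayes. The random cluster model on the complete graph via large deviations. arXiv:2201.05485.

\bibitem{Pi} B.~Pittel. On tree census and the giant component in sparse random graphs. \emph{Random Structures Algorithms} 1, 1990.

\bibitem{St} V.~E. Stepanov. On the probability of connectedness of a random graph $\mathcal G_m(t)$. \emph{Theory Probab. Appl.} 15:55--67, 1970.

\bibitem{SW} R.~H. Swendsen and J.-S. Wang. Nonuniversal critical dynamics in Monte Carlo simulations. \emph{Phys. Rev. Lett.} 58:86--88, 1987.

\bibitem{Ul} M.~Ullrich. Swendsen--Wang is faster than single-bond dynamics. \emph{SIAM J. Discrete Math.} 28, 2014.

\end{thebibliography}

\end{document}
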